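\documentclass{amsart}

\usepackage[all]{xy}
\usepackage{amsthm, amssymb, amsmath, enumerate}

\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mR}{\mathbb R}
\newcommand{\mF}{\mathbb F}
\newcommand{\mE}{\mathbb E}
\newcommand{\mA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\Gamma}
\newcommand{\vc}{\mathcal{VC}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Kinv}{K^{\mathrm{inv}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\vskip 10pt\noindent{\bf #1}}

\theoremstyle{plain}
\newtheorem{Cor}{Corollary}
\newtheorem*{main}{Main Theorem}

\begin{document}

\title[Realizing torsion groups as Waldhausen Nil-groups]
{Every countable torsion abelian group is a Waldhausen Nil-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a countable torsion abelian group $A$ and an integer $n\geq 0$, we construct an amalgamation $\g=G_1*_HG_2$, satisfying the Farrell-Jones conjecture, for which the Waldhausen Nil summand of $K_n(\mZ\g)$ is isomorphic to $A$. No other groups occur for countable amalgamations satisfying the conjecture. We also realize $A$ as a Farrell Nil-group $NK_n(\mZ H,\alpha)$. Every finite $A$ is realized by an amalgamation in which $G_1$, $G_2$ and $H$ are finitely presented. In particular, Nil-groups of integral group rings can be finite and non-zero.
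\end{abstract}

\maketitle

\section{Introduction}

Let $\g=G_1*_HG_2$ be an amalgamation of groups. Waldhausen \cite{W} proved that $K_n(\mZ\g)$ is a direct sum of two pieces. One of them fits into a Mayer-Vietoris sequence with the $K$-groups of $\mZ H$, $\mZ G_1$ and $\mZ G_2$. The other is the {\it Waldhausen Nil-group}
$$Nil^W_n(\mZ H;\mZ[G_1-H],\mZ[G_2-H]),$$
which we index by the degree of the $K$-group containing it. For $n=1$ it is a summand of the Whitehead group, and it obstructs the splitting of homotopy equivalences along a hypersurface. For a semidirect product $H\rtimes_\alpha\mZ$ the same role is played by the two {\it Farrell Nil-groups} $NK_n(\mZ H,\alpha^{\pm1})$. Here $NK_n(R,\alpha)$ is the cokernel of $K_n(R)\to K_n(R_\alpha[t])$.

These groups are hard to compute, and much of what is known about them is qualitative. The basic result is Farrell's nonfiniteness theorem \cite{F77}: for $\alpha=id$, the group $NK_1(R,\alpha)$ is either trivial or infinitely generated. Prasolov \cite{Pr} extended this to higher degrees. Grunewald \cite{G} and Ramos \cite{R} proved it for $\alpha$ of finite order in degrees $\leq 1$, and Lafont, Prassidis and Wang \cite{LPW} proved it for such $\alpha$ in all degrees. With the theorem of Davis, Khan and Ranicki \cite{DKR}, this covers the Nil-groups of all virtually cyclic groups (see \cite{CMPT} for recent work on these).

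Lafont and Ortiz \cite{LO} carried the dichotomy beyond virtually cyclic groups. Assuming the Farrell-Jones conjecture, they expressed the Waldhausen Nil-group of an {\it acylindrical} amalgamation as a direct sum of Nil-groups of virtually cyclic subgroups (see also Knopf \cite{Kn}). Such a Nil-group is therefore either trivial, or an infinitely generated torsion group.

This leaves open whether the dichotomy holds for every amalgamation and, more broadly, which abelian groups can be Waldhausen Nil-groups. As far as we know, no non-zero finitely generated Nil-group of an integral group ring has been found before. We prove the following:

\begin{main}
Let $A$ be a countable torsion abelian group, and let $n\geq 0$.
\begin{enumerate}
\item There is a countable group $H$ with an automorphism $\alpha$ such that $NK_n(\mZ H,\alpha)\cong A$.
\item There is an amalgamation $G_1*_HG_2$, which satisfies the Farrell-Jones conjecture and contains $H\rtimes_\alpha\mZ$ with index two, such that
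$$Nil^W_n(\mZ H;\mZ[G_1-H],\mZ[G_2-H])\cong A.$$
\item There is an amalgamation $G_1'*_{H'}G_2'$, with $G_1',G_2',H'$ finitely generated, whose Waldhausen Nil-group in degree $n$ is isomorphic to $A$. If $A$ is finite, then $G_1',G_2',H'$ can be chosen finitely presented.
\end{enumerate}
In all three cases, the Nil-groups in degrees $<n$ vanish.
\end{main}

\noindent{\bf Remarks: (1)} The theorem is sharp. For a countable amalgamation satisfying the Farrell-Jones conjecture, the Nil-groups are countable torsion groups and vanish in negative degrees (Corollary \ref{char}).

\vskip 5pt

\noindent{\bf (2)} The proofs of nonfiniteness use the Verschiebung maps, induced by $t\mapsto t^m$, to produce infinitely many Nil classes from a single one. Our main tool is a ``cone'' on a group $H\rtimes\mZ$, that is, a larger group in which all of its Nil classes die (Claim 3). We start from groups $F\times\gen t$, with $F$ finite, and attach cones along the subgroups $F\times\gen{t^m}$, $m\geq2$. This kills the images of the Verschiebung maps, and a suitable graph of such groups carries the prescribed group $A$ (Claim 4). These amalgamations create new virtually cyclic subgroups, and with them unwanted Nil classes. Claim 5 removes the unwanted classes without disturbing $A$.

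\vskip 5pt

\noindent{\bf (3)} Several ingredients have well known sources. Building groups from acyclic cones goes back to Kan and Thurston \cite{KTh}, and the K\"unneth argument in Claim 3 is modelled on Baumslag, Dyer and Heller \cite{BDH}. The periodic sequences in Claim 3 imitate Lang's theorem on twisted conjugacy in algebraic groups. Claim 1(a) is a form of the splitting of L\"uck and Weiermann \cite{LW}, which also underlies \cite{LO}. The description of $NK_0$ by a conductor square is due to Bass and Murthy \cite{BM}.

\section{Proof of Main Theorem}

By a {\it Farrell-Jones group} we mean one satisfying the conjecture with coefficients in additive categories and with finite wreath products. All $K$-theory is non-connective, and $\Kinv$ denotes the fiber of the cyclotomic trace $K\to\TC$. We will use the following results. Two more are quoted later, where they are needed.

\head{Fact 1:} Virtually solvable groups are Farrell-Jones groups \cite{We}, and so are the groups $F\rtimes\mZ$ with $F$ free of any rank \cite{BFW}, \cite{BKW}. The class of Farrell-Jones groups is closed under subgroups, finite direct products, free products, overgroups of finite index, and directed unions. It contains $G$ whenever there is a homomorphism $G\to Q$ such that it contains $Q$ and the preimages of all torsion-free cyclic subgroups of $Q$ (see \cite{GR}, \cite{We}).

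\vskip 5pt

Hence a group which maps to a Farrell-Jones group with abelian or free kernel is a Farrell-Jones group. The kernel is free, in particular, for a homomorphism from the fundamental group of a graph of groups which is injective on the vertex groups.

\head{Fact 2:} If $\alpha$ is an automorphism of a finite group $F$, then $NK_i(\mZ F,\alpha)$ is zero for $i<0$ \cite{FJ95}, and is $|F|$-primary torsion for $i\geq0$ \cite[Thm. 2.2]{KT}. If $R$ is a regular coherent ring, then $NK_*(R,\alpha)=0$ for every $\alpha$ \cite{W}.

\vskip 5pt

In this section the last assertion is only applied to regular Noetherian rings, for which it also holds in negative degrees.

\head{Fact 3:} The functor $\Kinv$ takes Milnor squares of rings to cartesian squares, and takes surjections with nilpotent kernel to equivalences \cite[Section 3]{LT}. For a prime $p$, the functor $\TC/p$ commutes with all colimits of connective cyclotomic spectra \cite[Thm. 2.7]{CMM}.

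\vskip 10pt

A {\it graded group} is a group $\g$ with a homomorphism $\phi:\g\to\mZ$, not necessarily onto, called the degree. We write $\g^0=\ker\phi$, and we require homomorphisms of graded groups to preserve degrees. A {\it flip} is an automorphism $\theta$ of the underlying group with $\theta^2=id$ and $\phi\theta=-\phi$.

Let $\mE$ be one of $K$, $K/p$, $\THH$, $\TC/p$, $\Kinv/p$. For a $\g$-CW-complex $X$, let $H^\g(X;\mE)$ be the Davis-L\"uck homology spectrum \cite{DL}, so that $H^\g(\g/L;\mE)\simeq\mE(\mZ L)$. A graded group acts on $\mR$ by translations, and we set
$$N^\g(X;\mE)=\operatorname{cofiber}\big(H^\g(X\times\mR;\mE)\to H^\g(X;\mE)\big),\qquad N(\g;\mE)=N^\g(*;\mE).$$
We omit $\mE$ when $\mE=K$. This is an equivariant homology theory, natural for homomorphisms of graded groups, and $N^\g(\g/L;\mE)\simeq N(L;\mE)$. If $\g$ is a directed union of subgroups $L$, then $N^\g(X)$ is the colimit of the $N^L(X)$.

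If $\phi=0$, then $N(\g)\simeq0$. Otherwise $\g=\g^0\rtimes_\alpha\mZ$, and the twisted Bass-Heller-Swan theorem (see \cite{LS}) gives
\begin{equation}\label{bhs}
\pi_iN(\g)\cong NK_i(\mZ\g^0,\alpha)\oplus NK_i(\mZ\g^0,\alpha^{-1}).
\end{equation}
The two summands come from the subrings of $\mZ\g$ spanned by the elements of degree $\geq0$ and of degree $\leq0$. Thus (\ref{bhs}) is natural.

Call two elements of positive degree equivalent if they have a common positive power, and call an equivalence class $d$ a {\it direction}. The group $\g$ acts on its directions by conjugation. The stabilizer $\g_d$ consists of the elements which commute with some element of $d$. A {\it $d$-group} is a virtually cyclic subgroup containing an element of $d$. Every $d$-group $V$ lies in $\g_d$, and $V^0$ is finite. Every virtually cyclic subgroup not contained in $\g^0$ is a $d$-group for exactly one $d$.

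Let $X=E_{\vc}\g$ be the classifying space for the family of virtually cyclic subgroups. Let $X_d$ be the subcomplex of points fixed by some element of $d$, and define the {\it local term}
$$N(\g,d)=N^{\g_d}(X_d).$$
It is connective by Fact 2, it is natural in the pair $(\g,d)$, and it maps to $N(\g)$. Since $X$ is also a classifying space for $\g_d$, we have $N(\g_d,d)\simeq N(\g,d)$.

Now fix a prime $p$. A space is {\it acyclic} if it has the $\mF_p$-homology of a point. A graded group is {\it admissible} if it is a countable Farrell-Jones group whose finite subgroups are elementary abelian $p$-groups. A {\it model} for $(\g,d)$ is a $\g_d$-CW-complex $Y$ such that every isotropy group is a directed union of $d$-groups, and $Y^V$ is acyclic for every $d$-group $V$. For instance, $X_d$ is a model.

\head{Claim 1:}
\begin{enumerate}[(a)]
\item For any graded Farrell-Jones group, $N(\g)\simeq\bigoplus_dN(\g,d)$, where $d$ runs over representatives of the conjugacy classes of directions.
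\item If $\g$ is admissible, then $N^{\g_d}(Y)\simeq N(\g,d)$ for every model $Y$. Any equivariant map between models induces an equivalence on $N^{\g_d}$.
\item Suppose that $\g=\g_d$ is admissible, and is the fundamental group of a graph of groups whose vertex groups $G_v$ and edge groups $G_e$ all contain elements of $d$. Then there is a Mayer-Vietoris cofiber sequence
$$\bigoplus_eN(G_e,d)\to\bigoplus_vN(G_v,d)\to N(\g,d).$$
\end{enumerate}

\vskip 5pt

The conjecture for $\g$ and $\g^0$ gives $N(\g)\simeq N^\g(X)$. Cells with isotropy in $\g^0$ contribute nothing to $N^\g(X)$. The remaining cells form the subcomplex $\coprod_dX_d$, the union being over all directions. This proves (a).

For (b), we first show that $N^V(Y)\to N(V)$ is an equivalence for each $d$-group $V$. Let $\gamma\in d$. A subgroup of $V$ is either a $d$-group or a finite group $F$. In the second case $Y^F$ is the increasing union of the fixed sets of the $d$-groups $F\times\gen{\gamma^{k!}}$, for $k$ large. So $Y^L$ is acyclic for all $L\leq V$, and the complexes $C_*(Y^L;\mF_p)$ form a projective resolution of the constant functor $\mF_p$ on the orbit category of $V$. Hence $Y\to*$ is an isomorphism on Bredon homology for all coefficient systems of $\mF_p$-vector spaces. By extensions and colimits, the same holds for systems of $p$-primary torsion groups. Fact 2 and the equivariant Atiyah-Hirzebruch spectral sequence now give the equivalence.

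By passing to colimits, we may replace $V$ by any directed union of $d$-groups. Working cell by cell, we see that for any two models $Y,Y'$, both projections from $Y\times Y'$ induce equivalences on $N^{\g_d}$. A map $Y\to Y'$ is the composite of its graph, which is a section of the first projection, with the second projection. This proves (b).

For (c), let $T$ be the Bass-Serre tree. Each cell of $T$ is fixed by an element of $d$. A $d$-group therefore has finite orbits on $T$, and its fixed set is a non-empty subtree. So $X_d\times T$ is a model. As $X_d$ is a model for every vertex and edge group, the cell structure of $T$ gives the cofiber sequence.

\vskip 10pt

Our next goal is a group containing $\g$ in which the local terms of $\g$ vanish. The following statement will reduce this to a question about $\THH$.

\head{Claim 2:} Let $W=U\rtimes_\alpha\mZ$ be a graded group in which $U=W^0$ is an elementary abelian $p$-group. Suppose that $\alpha$ has finite orbits, and that $\alpha^m-1:U\to U$ is onto for all $m\neq0$. Then $N(W;\Kinv/p)\to N(W/U;\Kinv/p)$ is an equivalence.

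\vskip 5pt

For any ring $R$ with an automorphism $\alpha$, write $N(R;\mE)$ for the cofiber of $\mE(R)_{h\mZ}\to\mE(R_\alpha[t^{\pm1}])$. This commutes with filtered colimits, by Fact 3. We must show that the augmentation $\mZ U\to\mZ$ is an equivalence on $N(-;\Kinv/p)$.

For a finite subgroup $F\leq U$, let $\cO_F$ be the maximal order of $\mQ F$, and let $J_F$ be the radical of the ideal $p\cO_F$. For large $c$, the ideal $I=p^c\cO_F$ lies in $\mZ F$, and gives a Milnor square. The maps $\mZ F/I\to\mF_p$ and $\cO_F/I\to\cO_F/J_F$ have nilpotent kernels. If $F$ is $\alpha$-invariant, all of this persists in the twisted Laurent extensions. Let $\cO$ and $J$ be the unions of the $\cO_F$ and the $J_F$. By Fact 3, the functor $N(-;\Kinv/p)$ takes the left square below to a cartesian square:
$$\xymatrix{\mZ U\ar[r]\ar[d]&\cO\ar[d]&&\mZ\ar@{=}[r]\ar[d]&\mZ\ar[d]\\
\mF_p\ar[r]&\cO/J&&\mF_p\ar@{=}[r]&\mF_p}$$
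The augmentation maps the left square to the right one. So it suffices to treat the maps $\cO\to\mZ$ and $\cO/J\to\mF_p$. These four rings are filtered colimits of $\alpha$-invariant regular Noetherian rings, so $N(-;K)$ vanishes on them. It remains to show that the two maps are equivalences on $N(-;\THH)$, and hence on $N(-;\TC/p)$.

Let $R$ be $\cO$ or $\cO/J$. For $F$ finite and invariant, let $e_F=|F|^{-1}\sum_{f\in F}f$. The augmentation of $R$ is the colimit of the projections $R\to e_FR$. So we need only prove that $N(B;\THH)\simeq0$ for the complementary factor $B=(1-e_F)R$. The decomposition of $\THH(B_\alpha[t^{\pm1}])$ according to powers of $t$ gives
$$N(B;\THH)\simeq\bigoplus_{m\neq0}\THH(B;B_{\alpha^m})_{h\mZ}.$$
Since $B$ is commutative, $\THH(B;B_{\alpha^m})$ is a commutative ring spectrum. Its $\pi_0$ is the quotient of $B$ by the ideal generated by all $b-\alpha^m(b)$. We show that this ideal is all of $B$.

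Choose a finite invariant subgroup $F'\supset F$ with $F\subset(\alpha^{m(p-1)}-1)F'$. The unit $1-e_F$ of $B$ is a sum of primitive idempotents $\epsilon$ of $\mQ F'$. Each of them corresponds to a subgroup of index $p$ in $F'$ which does not contain $F$. If $\alpha^m$ preserved such a subgroup, then $\alpha^{m(p-1)}$ would act trivially on the quotient $\mZ/p$, and the subgroup would contain $F$. Hence $\epsilon\,\alpha^m(\epsilon)=0$, and $\epsilon=\epsilon(\epsilon-\alpha^m(\epsilon))$ lies in the ideal. This proves Claim 2.

\head{Claim 3:} There is a functor $C$ on graded groups, with a natural inclusion $\g\leq C\g$, such that:
\begin{enumerate}[(a)]
\item $C$ preserves injections, Farrell-Jones groups and admissible groups, and every flip of $\g$ extends to $C\g$;
\item $(C\g)_d=C(\g_d)$ for every direction $d$ of $\g$;
\item if $\g$ is admissible, then $N(C\g,d)\simeq0$ for every direction $d$ of $\g$.
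\end{enumerate}

\vskip 5pt

The functor is a composite $C=P\circ D$. Let $\g^{[p]}\leq\g^p$ be the group of $p$-tuples whose entries have equal degree, graded by this degree. Put $\g'=\g^{[p]}\rtimes\gen s$, where $s$ has infinite order and degree zero, and permutes the entries cyclically. Embed $\g$ in $\g'$ diagonally, and let $D\g$ be the union of $\g\leq\g'\leq\g''\leq\cdots$.

Let $P\g$ be the set of periodic sequences $g=(g_i)_{i\in\mZ}$ in $\g$ whose entries have equal degree. Call this degree $\phi(g)$, and define a group structure by
$$(gh)_i=g_i\,h_{i+\phi(g)}.$$
We embed $\g$ as the constant sequences.

The group $\g'$ has a subgroup of finite index which embeds in $\g^p\times\mZ$. The sequences of period $k$ form a subgroup of $P\g$ which embeds in $\g\wr\mZ/k$. So $C$ preserves Farrell-Jones groups, by Fact 1. Finite subgroups of $\g'$ and of $P\g$ lie in finite powers of $\g^0$, so $C$ preserves admissibility. A flip extends to $\g'$ entry by entry, fixing $s$, and to $P\g$ by $\theta(g)_i=\theta(g_{-i})$. This gives (a). If $\gamma\in d$, then $s$ commutes with $\gamma$, and a tuple or periodic sequence commutes with some positive power of $\gamma$ exactly when each of its entries does. This gives (b).

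To prove (c), we may assume by (b) that $\g=\g_d$. Put $G=D\g$ and $L=G^0$, and fix $\gamma\in\g$ representing $d$. Every element of $G$ commutes with a positive power of $\gamma$.

\vskip 5pt

{\it Step 1: the spaces $BL$ and $\underline BL$ are acyclic.} Here $\underline BL=\underline EL/L$ is the quotient of the classifying space for proper actions. Both $B$ and $\underline B$ preserve finite products and increasing unions up to homotopy, and send conjugate homomorphisms to homotopic maps. We treat them together, writing $\tilde H_*$ for the reduced $\mF_p$-homology of either one.

The group $L$ is the union of groups $L_j$, where $L_{j+1}=L_j^p\rtimes\gen s$ contains $L_j$ diagonally. Suppose that the inclusion $f:L_j\to L_k$ is zero on $\tilde H_i$ for all $i<q$, and let $x\in\tilde H_q(L_j)$. By the K\"unneth formula, the image of $x$ in $\tilde H_q(L_k^p)$ is the sum of the images of $f_*x$ under the $p$ coordinate inclusions. These inclusions are conjugate in $L_{k+1}$, so the image of $x$ there is a multiple of $p$, hence zero. By induction, $L_j\to L_{j+q}$ is zero on $\tilde H_i$ for $i\leq q$. Therefore $\tilde H_*(L)=0$.

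\vskip 5pt

{\it Step 2: a model for $(PG,d)$.} Let $Y_0$ be the nerve of the poset of non-empty finite subsets of $G/\gen\gamma$. Its isotropy groups are $d$-groups. A finite subgroup of $G$ has a fixed poset which is non-empty and closed under unions, hence contractible. So $Y_0$ is an $\underline EL$, and $Y_0/L$ is acyclic.

Let $Y$ be the simplicial set whose simplices are the periodic sequences $y=(y_i)$ of simplices of $Y_0$. It is the nerve of the poset of periodic sequences of non-empty finite subsets. The group $PG$ acts by $(gy)_i=g_i\,y_{i+\phi(g)}$. Each simplex is fixed by a positive power of $\gamma$, so every $d$-group $V\leq PG$ has finite orbits. Taking unions as before, we see that $Y^V$ is contractible.

Let $W$ be the isotropy group of $y$, and write $W=U\rtimes_\alpha\gen u$ with $U=W^0$. Then $U$ consists of the periodic sequences $h$ with $h_i$ in the finite group $L_{y_i}$, so it is an elementary abelian $p$-group. A suitable positive power of $\gamma$ lies in $W$ and centralizes all the groups $L_{y_i}$. It acts on $U$ as a shift $(h_i)\mapsto(h_{i+k})$ with $k\neq0$. Hence some non-zero power $\alpha^j$ is this shift. In particular $\alpha$ has finite orbits, and $W$ is a directed union of $d$-groups. Thus $Y$ is a model.

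Moreover, $W$ satisfies the hypotheses of Claim 2. Indeed, for $m\neq0$ and $f\in U$, the equations $h_{i+km}-h_i=f_i$ can be solved recursively, and the solution is periodic because $U$ has exponent $p$. So $\alpha^{jm}-1$ is onto, and hence so is its factor $\alpha^m-1$.

\vskip 5pt

{\it Step 3: comparison with the quotient.} Put $\Lambda=(PG)^0$ and $\Phi=PG/\Lambda\leq\mZ$. The quotient $\bar Y=Y/\Lambda$ is the simplicial set of periodic sequences in $Y_0/L$. Consider
$$c_{\mE}:N^{PG}(Y;\mE)\to N^\Phi(\bar Y;\mE).$$
The orbits of cells on the two sides correspond bijectively, with isotropy groups $W$ and $W/U$. So $c_{\Kinv/p}$ is an equivalence, by Claim 2.

Next we show that $c_{\THH}$ is an equivalence modulo $p$. The spectrum $\THH$ of a groupoid ring is $\THH(\mZ)$ smashed with the free loop space of the groupoid. It follows that for any graded group $\Delta$ and any $\Delta$-complex $Z$ there is a natural equivalence
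$$N^\Delta(Z;\THH)\simeq\THH(\mZ)\wedge\Big(\Big(\coprod_{\phi(g)\neq0}Z^g\Big)_{h\Delta}\Big)_+.$$
For $0\neq m\in\Phi$, put $Y_m=\coprod_{\phi(g)=m}Y^g$, and let $\bar Y_m$ be the fixed set of $m$ in $\bar Y$. The map $c_{\THH}$ is obtained from the maps $(Y_m)_{h\Lambda}\to\bar Y_m$ by taking homotopy orbits under $\Phi$. So it suffices to show that both $(Y_m)_{h\Lambda}$ and $\bar Y_m$ are acyclic.

A simplex of $\bar Y_m$ is a periodic sequence with $\bar y_i=m\cdot\bar y_{i+m}$. It is determined by $|m|$ consecutive entries. These are arbitrary, since $G/L$ has finite orbits on $Y_0/L$. Hence $\bar Y_m\cong(Y_0/L)^{|m|}$ is acyclic.

In each isotropy group $W$, any two elements of degree $m$ are conjugate under $U$, by the surjectivity proved in Step 2. It follows that $Y_m/\Lambda\to\bar Y_m$ is bijective. In particular $Y_m/\Lambda$ is connected, so the elements $g$ of degree $m$ with $Y^g\neq\emptyset$ form a single $\Lambda$-conjugacy class. For such a $g$, the group $\gen g$ is a $d$-group, and $Y^g$ is contractible. Hence $(Y_m)_{h\Lambda}$ is the classifying space of the centralizer of $g$ in $\Lambda$.

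This centralizer consists of the periodic solutions $h$ of $h_ig_i=g_ih_{i+m}$. Any $|m|$ consecutive entries in $L$ extend to a unique solution. Some non-zero power of $g$ is a constant sequence $\gamma^b$, so this solution satisfies $h_i=\gamma^bh_{i+b\phi(\gamma)}\gamma^{-b}$. It is therefore periodic, because conjugation by $\gamma$ has finite orbits on $L$. So the centralizer is $L^{|m|}$, and its classifying space is acyclic by Step 1.

Thus $c_{\THH}$ is a map of connective cyclotomic spectra which is an equivalence modulo $p$. By Fact 3, applying $\TC/p$ to it gives $c_{\TC/p}$. So $c_{\TC/p}$ is an equivalence, and hence so is $c_{K/p}$. The target of $c_{K/p}$ vanishes, because the ring $\mZ$ is regular. We conclude that multiplication by $p$ is bijective on $\pi_*N(PG,d)$. These groups are $p$-primary torsion by Fact 2, so they vanish. This proves Claim 3.

\vskip 10pt

Using the cone, we can prescribe one local term. A {\it marked group} is an admissible group together with an element $t$ of degree one, and a flip $\theta$ with $\theta(t)=t^{-1}$. In a marked group, $d$ will always denote the direction of $t$.

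\head{Claim 4:} For every countable abelian $p$-group $A$ and every $n\geq0$, there is a marked group with $\g=\g_d$, such that $\pi_nN(\g,d)\cong A\oplus A$ and $\pi_iN(\g,d)=0$ for $i<n$.

\vskip 5pt

Let $F_k=(\mZ/p)^{k+1}$, with the standard inclusions $F_0\leq F_1\leq\cdots$. Choose an automorphism $\sigma_k$ of $F_k$ of order $p^{k+1}-1$ which is transitive on the non-trivial elements. (Identify $F_k$ with a finite field, and multiply by a primitive element.) Let $A_k$ be the quotient of $NK_0(\mZ F_k)$ by the image of $\sigma_k-1$ and the images of all the substitutions $t\mapsto t^m$, $m\geq2$. We first show that
\begin{equation}\label{ak}
A_k\cong p^{-k}\mZ/\mZ,
\end{equation}
in such a way that $A_{k-1}\to A_k$ becomes the inclusion.

Write $R=\mZ F_k$, and let $\cO$, $J$, $I$ and $e$ be the order, ideals and idempotent attached to $F_k$ as in Claim 2. A finite commutative ring $B$ with nilradical $\mathfrak n$ has $NK_0(B)=0$ and $NK_1(B)=1+t\mathfrak n[t]$. As $\cO$ is regular, Milnor's Mayer-Vietoris sequence identifies $NK_0(R)$ with the cokernel of $NK_1(R/I)\to NK_1(\cO/I)$. Since $\mathfrak n$ is nilpotent, the units $1+at^m$ with $a\in\mathfrak n$ and $m\geq2$ generate $1+t^2\mathfrak n[t]$. So the quotient of $NK_1(B)$ by the images of the substitutions is $\mathfrak n$, via the coefficient of $t$. The corresponding quotient of $NK_0(R)$ is therefore $J/(J\cap R)$. This identification is natural for injections of elementary abelian $p$-groups.

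The group $J/(J\cap R)$ is a finite $p$-group, and the order of $\sigma=\sigma_k$ is prime to $p$. So its group of coinvariants $A_k$ is isomorphic to $J^\sigma/(J\cap R)^\sigma$. The ring $(\mQ F_k)^\sigma$ is spanned by $1$ and $e$, and we find
$$J^\sigma=\mZ p\oplus\mZ pe,\qquad(J\cap R)^\sigma=\mZ p\oplus\mZ p^{k+1}e.$$
Thus $A_k$ is cyclic of order $p^k$, generated by $pe$. Taking the coefficient of the identity element of $F_k$ defines a homomorphism $A_k\to\mQ/\mZ$. It sends $pe$ to $p^{-k}$, and it is compatible with the inclusions $F_{k-1}\leq F_k$. This proves (\ref{ak}).

Every countable abelian $p$-group is simply presented (\cite{CH}, \cite[Section 83]{Fu}). That is, there is a countable rooted tree such that $A$ is generated by the vertices, subject only to the following relations: the root is zero, and $px=y$ whenever $y$ is the parent of $x$. Let $k(x)$ be the distance from $x$ to the root. By (\ref{ak}), $A$ is the colimit of the groups $A_{k(x)}$ over this tree.

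We make the tree into a graph of groups. At the vertex $x$ we place $F_{k(x)}\times\gen t$, graded by the exponent of $t$. Each edge carries the group of its endpoint nearer to the root, with the obvious inclusions. Then at each vertex $x$, with $k=k(x)$, we add:
\begin{itemize}
\item a loop with group $F_k\times\gen t$, attached by the identity and by $\sigma_k\times id$;
\item for each $m\geq2$, an edge with group $F_k\times\gen{t^m}$, leading to a new vertex with group $C(F_k\times\gen{t^m})$.
\end{itemize}
Let $\g$ be the fundamental group, with the stable letters of the loops in degree zero. It is generated by elements commuting with positive powers of $t$, so $\g=\g_d$. It has a flip which inverts $t$ and fixes the $F_k$ and the stable letters. Its finite subgroups are conjugate into vertex groups.

The group $Q=\bigcup_k(F_k\rtimes GL_{k+1}(\mF_p))\times\gen t$ is a directed union of virtually cyclic groups, so $CQ$ is a Farrell-Jones group. Sending the stable letters to the $\sigma_k$ defines a homomorphism $\g\to CQ$ which is injective on vertex groups. Hence $\g$ is admissible.

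We now apply Claim 1(c). All the local terms are connective, and those of the cone vertices vanish. By (\ref{bhs}), each of the original vertices contributes two copies of $NK_0(\mZ F_k)$ to $\pi_0$. The loop and the new edges at that vertex cut each copy down to $A_k$. So $\pi_0N(\g,d)\cong A\oplus A$, which settles the case $n=0$.

To pass from $n$ to $n+1$, replace $\g$ by the double $C\g*_\g C\g$. Its folding map to $C\g$ is injective on the two factors, so it is admissible. The flip extends, and the whole group stabilizes $d$. By Claims 1(c) and 3, its local term at $d$ is the suspension of $N(\g,d)$. This proves Claim 4.

\vskip 10pt

The groups just constructed have many other directions, whose local terms we do not control. Attaching a cone along all of $\g$ would kill these, but it would kill the term at $d$ too. We will attach the cone along a second copy of $\g$, chosen so that it contains no conjugate of a non-zero power of $t$.

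\head{Claim 5:} Every marked group $\g$ is contained in a marked group $\g^\sharp$, with the same $t$ and with a flip extending that of $\g$, such that:
\begin{enumerate}[(a)]
\item $N(\g,d)\to N(\g^\sharp,d)$ is an equivalence;
\item $N(\g,d')\to N(\g^\sharp)$ is null for each direction $d'$ of $\g$ not conjugate to $d$.
\end{enumerate}

\vskip 5pt

We begin with an observation. Let $M$ be a countable $\mQ\g$-module, placed in degree zero. Then $G=M\rtimes\g$ is admissible by Fact 1, and we assert that
\begin{equation}\label{rat}
N(\g,d')\to N(G,d')\text{ is an equivalence for every direction $d'$ of $\g$.}
\end{equation}
Let $M'$ be the space of vectors fixed by some element of $d'$, so that $G_{d'}=M'\rtimes\g_{d'}$. Let $Z=(E_{\vc}G)_{d'}$. The isotropy groups of $Z$ have finite degree zero part, so $M'$ acts freely, and $N(G,d')\simeq N^{\g_{d'}}(Z/M')$. We show that $Z/M'$ is a model for $(\g,d')$. Claim 1(b) then implies that the retraction $G\to\g$ is an equivalence on local terms, which gives (\ref{rat}).

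The isotropy groups of $Z/M'$ are $d'$-groups. Suppose that a $d'$-group $V\leq\g$ fixes the image of $z\in Z$. Then the isotropy group $G_z$ contains a unique lift of $V$, which is the graph of a cocycle $V\to M'$. This lift is a $d'$-group, so the cocycle vanishes on a subgroup of finite index. As $M'$ is rational, the cocycle is a coboundary, and so $V$ fixes a point in the orbit $M'z$. By uniqueness of lifts, any two such points differ by an element of $M^V$. Thus $(Z/M')^V=Z^V/M^V$. This is a classifying space for the rational vector space $M^V$, so it is acyclic, as required.

Call an element of non-zero degree {\it good} if it has a non-zero power which is conjugate to a power of $t$, and {\it bad} otherwise. Consider the $\g$-set
$$S=\g\ \sqcup\ \coprod_{\gen\gamma}\g/\gen\gamma,$$
where $\gen\gamma$ runs over the subgroups generated by bad elements. The group $\gen t$ acts freely on $S$, while every bad element has a fixed point. Let $M$ and $\mA$ be the sets of vectors in $\mQ[S]$ with coefficient sum $0$ and $1$ respectively. The group $G=M\rtimes\g$ acts on $\mQ[S]$ by $(w,g)v=w+gv$, and is transitive on $\mA$. Let $\g_1$ be the stabilizer of the basis vector $1\in\g\subset S$. Then $\g_1\cong\g$, $G=M\rtimes\g_1$, and $G/\g_1=\mA$. We define
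$$\g^\sharp=G*_{\g_1}C\g_1.$$
The natural map from $\g^\sharp$ to $(\mQ[C\g_1]\otimes_{\mQ\g_1}M)\rtimes C\g_1$ is injective on both factors, so $\g^\sharp$ is admissible. The flip of $\g$ permutes the subgroups $\gen\gamma$, so it acts on $S$, fixing $1$. It therefore extends to a flip of $G$ preserving $\g_1$, and then to $\g^\sharp$.

Let $v_0$ be the vertex of the Bass-Serre tree with stabilizer $G$. The edges at $v_0$ are the points of $\mA$. Vectors in $\mQ[S]$ have finite support, so no non-zero power of $t$ fixes a point of $\mA$. Hence $v_0$ is the only fixed point of each such power. It follows that $(\g^\sharp)_d=G_d$, and (\ref{rat}) gives (a).

Now let $\gamma\in d'$, with $d'$ as in (b). Then $\gamma$ fixes a point of $\mA$, so $d'$ is conjugate in $G$ to a direction $d_1$ of $\g_1$. The map $N(\g,d')\to N(G)$ thus factors through the summand $N(G,d_1)$. Applying (\ref{rat}) to $G=M\rtimes\g_1$ identifies this summand with $N(\g_1,d_1)$. The latter maps to $N(\g^\sharp)$ through $N(C\g_1,d_1)\simeq0$. This proves Claim 5.

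\vskip 10pt

We can now prove part (1) of the Main Theorem. For each prime $p$ such that the $p$-primary part $A_{(p)}$ of $A$ is non-zero, apply Claim 4 to $A_{(p)}$. Let $\g(p)$ be the union of the resulting chain
$$\g\leq\g^\sharp\leq\g^{\sharp\sharp}\leq\cdots.$$
At each stage, Claim 1(a) splits $\pi_*N$ into the local term at $d$ and a complement. By Claim 5, the map to the next stage is an isomorphism between the local terms at $d$, and is zero on the complement. So $\pi_*N(\g(p))\cong\pi_*N(\g,d)$.

Let $\Delta$ be the free product of the groups $\g(p)$ and one further infinite cyclic group $\gen t$, with $t$ of degree one. It is a Farrell-Jones group, and it has a flip $\theta$ inverting $t$. A direction in a free factor has the same stabilizer in $\Delta$ as in that factor. Two such directions are conjugate in $\Delta$ only if they lie in the same factor and are conjugate there. A direction not conjugate into a factor has infinite cyclic stabilizer, so its local term vanishes. By Claim 1(a), we obtain
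$$\pi_nN(\Delta)\cong A\oplus A,\qquad\pi_iN(\Delta)=0\ \text{ for }i<n.$$
Write $\Delta=H\rtimes_\alpha\gen t$. The flip interchanges the two summands in (\ref{bhs}), so $B=NK_n(\mZ H,\alpha)$ satisfies $B\oplus B\cong A\oplus A$. Countable torsion abelian groups are classified by the Ulm invariants and divisible ranks of their primary parts \cite[Section 77]{Fu}, and these are additive. Hence $B\cong A$, proving (1).

To pass to amalgamations, we use results of Vogel. For an $R$-bimodule $B$, let $NK_*(R;B)$ be the cokernel of the map from $K_*(R)$ to the $K$-theory of the tensor algebra of $B$. A {\it free} bimodule is a direct sum of copies of $R\otimes_\mZ R$.

\head{Fact 4} (\cite[Thms. 1, 2, 4, 6]{V}){\bf :} Let $R,R'$ be integral group rings. For bimodules which are flat on both sides:
\begin{enumerate}[(a)]
\item $Nil^W_*(R;B_1,B_2)\cong NK_*(R;B_1\otimes_RB_2)$;
\item $NK_*(R;B\otimes_{R'}B')\cong NK_*(R';B'\otimes_RB)$, where $B$ is an $(R,R')$-bimodule and $B'$ is an $(R',R)$-bimodule;
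\item adding a free bimodule to $B$ does not change $NK_*(R;B)$.
\end{enumerate}

\vskip 5pt

The Farrell-Jones group $\Delta\rtimes\gen\theta$ maps onto the infinite dihedral group with kernel $H$. So it equals $G_1*_HG_2$, where $G_1=\gen{H,\theta}$ and $G_2=\gen{H,\theta t}$. Put $R=\mZ H$ and $B_i=\mZ[G_i-H]$. Then $B_1\otimes_RB_2=\mZ[Ht]$, whose tensor algebra is $R_\alpha[t]$. Part (2) follows from Fact 4(a), which in this case is the theorem of \cite{DKR}.

\vskip 10pt

The finitely presented examples in part (3) require the construction to be effective. The main issue is to recognize the bad elements.

\head{Claim 6:} If $A$ is finite, then $H$, $G_1$ and $G_2$ can be taken to be recursively presented, with computable inclusions $H\to G_i$.

\vskip 5pt

Call a marked group {\it computable} if its elements can be coded by natural numbers so that equality, multiplication, $\phi$ and $\theta$ are computable. Call it {\it effective} if, in addition, for given elements $\gamma,z$ with $\phi(\gamma)\neq0$, one can decide:
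\begin{enumerate}[(i)]
\item whether $\gamma$ is good;
\item whether $\gen\gamma\cap\gen t\neq1$;
\item whether $z=t^k\gamma^l$ for some $k,l\in\mZ$.
\end{enumerate}
In (iii), either exponent determines the other by comparing degrees. We show that the groups of Claim 4 are effective, and that algorithms for $\g$ yield algorithms for $\g^\sharp$ in a uniform way. Then the finitely many groups $\g(p)$ are computable, and the claim follows.

\vskip 5pt

{\it The groups of Claim 4.} We use a finite rooted tree. The groups are computable by the normal form theorem, since each edge group is a decidable subset of the adjacent vertex groups. Torsion elements have order dividing $p$, so orders of elements can be computed.

Membership in cyclic subgroups is also decidable. Given that orders can be computed, this property passes to finite products, finite extensions, subgroups and computable increasing unions, so it is preserved by $C$. It also passes to our graphs of groups. Indeed, cyclic reduction either finds a vertex fixed by a given element, which reduces the question to a vertex group, or shows that the element is hyperbolic. In the second case, distances in the tree bound the possible exponent.

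Since $\g=\g_d$, questions (i) and (ii) coincide. Search for $r\geq1$ such that $t^r$ commutes with $\gamma$, and put $h=\gamma^rt^{-r\phi(\gamma)}\in\g^0$. Then (ii) holds exactly when $h^p=1$. The set $\gen t\gen\gamma$ is the union of the sets $t^i(\gen{t^r}\times\gen h)\gamma^j$ with $0\leq i,j<r$. So (iii) reduces to membership in $\gen h$.

\vskip 5pt

{\it From $\g$ to $G=M\rtimes\g$.} By (i), the $\g$-set $S$ is computable, and hence so is $G$. We have $t^kx\gen\gamma=y\gen\gamma$ exactly when $yx^{-1}\in t^k\gen{x\gamma x^{-1}}$. So by (iii) we can decide whether two points of $S$ lie in the same $\gen t$-orbit. Any finite set of vectors therefore lies in an explicit finitely generated free $\mQ[t^{\pm1}]$-summand of $\mQ[S]$, in which we can compute.

Let $\gamma\in G$ have image $\bar\gamma\in\g$. If $\bar\gamma$ is bad, then so is $\gamma$. Otherwise, a search finds a conjugate of a non-zero power of $\gamma$ of the form $(w,t^b)$. The element $\gamma$ is good exactly when $(w,t^b)$ has a finite orbit in $M$. By averaging, this happens exactly when it has a fixed point there, that is, when $w\in(t^b-1)M$. This decides (i).

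If $\gen{\bar\gamma}\cap\gen t=1$, then (ii) fails, and (iii) has at most one candidate pair $(k,l)$, which we find in $\g$. Otherwise we find $a\geq1$ with $\gamma^a=(w,t^b)$, and (ii) holds exactly when $w=0$. For (iii) we may assume $a=1$, by testing $z\gamma^{-j}$ for $0\leq j<a$. The case $w=0$ is trivial. If $w\neq0$, then the $M$-component of $t^k\gamma^l$ is
$$t^k\,\frac{t^{bl}-1}{t^b-1}\,w.$$
For $l\neq0$, this has a coordinate whose highest and lowest exponents differ by at least $|l|-1$. This bounds $|l|$ in terms of $z$.

\vskip 5pt

{\it From $G$ to $\g^\sharp$.} The subgroup $\g_1$ is decidable in both $G$ and $C\g_1$, so we can compute in $\g^\sharp$ and in its Bass-Serre tree. Recall that non-zero powers of $t$ fix only $v_0$. Hence (ii) can only hold for $\gamma\in G$, where it is decidable.

If $\gamma$ is hyperbolic, then it is bad, and $z=t^k\gamma^l$ forces $|l|\leq\operatorname{dist}(v_0,zv_0)$. Otherwise we find a vertex $v$ fixed by $\gamma$. Then $\gamma$ is good exactly when $v$ has the form $gv_0$ and $g^{-1}\gamma g$ is good in $G$. If $v=v_0$, then (iii) is a question in $G$. If $v\neq v_0$ and $z=t^k\gamma^l$, then $t^k$ carries the first edge of $[v_0,v]$ to the first edge of $[v_0,zv]$. These edges are points of $\mA$, so there is at most one candidate for $k$, and we can compute it. This proves Claim 6.

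\vskip 10pt

Recall that a subgroup $H\leq H'$ is {\it malnormal} if $H\cap gHg^{-1}=1$ for all $g\in H'-H$. This relation is transitive. We need Wagner's refinement of the Higman embedding theorem.

\head{Fact 5} (\cite[Thm. A]{Wa}){\bf :} Every finitely generated, recursively presented group is a malnormal subgroup of a finitely presented group.

\vskip 5pt

To prove part (3), enumerate $H=\{h_0,h_1,\ldots\}$, and form the classical finitely generated overgroup of \cite{HNN}:
$$H^*=\big\langle H*F(a,b),\,s\ \big|\ s\,(b^{-i}ab^i)\,s^{-1}=h_i\,a^{-i}ba^i,\ \ i\geq0\big\rangle.$$
Both associated subgroups map injectively under the retraction onto the free group $F(a,b)$, so they meet all conjugates of $H$ trivially. A non-trivial element of $H$ therefore fixes only one vertex of the Bass-Serre tree. As $H$ is malnormal in $H*F(a,b)$, it is malnormal in $H^*$.

For general $A$, let $H'=H^*$ and $G_i'=G_i*_HH'$. These groups are finitely generated, because $[G_i:H]=2$. For finite $A$, we use Claim 6 and Fact 5 twice. We first embed $H^*$ malnormally in a finitely presented group $H'$, and then embed $G_i*_HH'$ malnormally in a finitely presented group $G_i'$.

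In both cases $H$ is malnormal in $H'$. Suppose that $g\in G_i'-H'$ satisfies $H'\cap gH'g^{-1}\neq1$. Then $g\in G_i*_HH'$. In the tree of this amalgamation, two distinct edges at a vertex of type $H'$ have trivial common stabilizer. So $g$ moves the vertex with stabilizer $H'$ a distance exactly two, and $g$ lies in $H'(G_i-H)H'\cong H'\times_H(G_i-H)\times_HH'$. All the other double cosets in $G_i'-H'$ span free bimodules.

Put $R'=\mZ H'$, and write $\sim$ for isomorphism up to adding free bimodules. We have shown that $\mZ[G_i'-H']\sim R'\otimes_RB_i\otimes_RR'$. By malnormality, $R'\sim R$ as $R$-bimodules. All these bimodules are free as left modules and as right modules, so their tensor products with free bimodules are free. Hence, with $B=B_1\otimes_RB_2$,
$$\mZ[G_1'-H']\otimes_{R'}\mZ[G_2'-H']\sim R'\otimes_RB\otimes_RR'.$$
Fact 4 now gives
\begin{align*}
Nil^W_*(R';\mZ[G_1'-H'],\mZ[G_2'-H'])&\cong NK_*(R';R'\otimes_RB\otimes_RR')\\
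&\cong NK_*(R;B\otimes_RR')\\
&\cong NK_*(R;B)\cong Nil^W_*(R;B_1,B_2).
\end{align*}
Together with part (2), this proves part (3), and the Main Theorem follows.

\section{Concluding Remarks}

We first record that the Main Theorem gives a complete list of Nil-groups within the class of countable Farrell-Jones groups.

\begin{Cor}\label{char}
Let $n\geq0$. For an abelian group $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is a countable torsion group;
\item $A\cong Nil^W_n(\mZ H;\mZ[G_1-H],\mZ[G_2-H])$ for some countable Farrell-Jones group $G_1*_HG_2$;
\item $A\cong NK_n(\mZ H,\alpha)$ for some countable Farrell-Jones group $H\rtimes_\alpha\mZ$.
\end{enumerate}
For $n<0$, the groups in (2) and (3) vanish.
\end{Cor}

\begin{proof}
The Main Theorem shows that (1) implies (2) and (3). The remaining assertions are well known, and we recall the argument. Let $\g$ be as in (2) or (3), with Bass-Serre tree $T$. The Nil-group is countable, being a summand of $K_n(\mZ\g)$. It is also a summand of $\pi_n$ of the cofiber of $H^\g(T;K)\to H^\g(*;K)$, by \cite[Lemma 7]{D} or by (\ref{bhs}). By the conjecture, this cofiber is a colimit of the corresponding cofibers for virtually cyclic subgroups $V$. If $V$ fixes a point of $T$, its cofiber vanishes. Otherwise $T$ is an $\underline EV$, and the homotopy groups of the cofiber are the Nil-groups of $V$. By Fact 2 and \cite{DKR}, these are torsion and vanish in negative degrees.
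\end{proof}

The finitely presented examples arise from closed manifolds.

\begin{Cor}
Let $A$ be a finite abelian group, and let $k\geq6$. There is a closed connected PL $k$-manifold $M$, with a connected, separating, $\pi_1$-injective hypersurface, such that the associated Nil summand of $Wh(\pi_1M)$ is isomorphic to $A$. In particular, the torsions of the $h$-cobordisms on $M$ have exactly $|A|$ different Nil components.
\end{Cor}

\begin{proof}
Take the finitely presented amalgamation from part (3), with $n=1$. Realize it by the double mapping cylinder of two maps of finite $2$-complexes. Embed this $3$-complex in $\mR^{k+1}$, so that a hyperplane meets it transversely in the middle of the cylinder. Let $M$ be the boundary of a regular neighborhood, and cut it by the hyperplane. General position identifies the fundamental groups. The last sentence follows because every element of $Wh(\pi_1M)$ is the torsion of an $h$-cobordism.
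\end{proof}

The cone also produces groups with a great deal of torsion and no Nil-groups.

\begin{Cor}
Let $H\rtimes_\alpha\mZ$ be a countable Farrell-Jones group whose finite subgroups are elementary abelian $p$-groups, for a fixed prime $p$. Then $\alpha$ extends to an automorphism $\hat\alpha$ of a countable group $\hat H\geq H$ such that $NK_i(\mZ\hat H,\hat\alpha^{\pm1})=0$ for all $i$.
\end{Cor}

\begin{proof}
Put $\g=H\rtimes_\alpha\mZ$. By Claims 1(a) and 3, each inclusion in the chain $\g\leq C\g\leq CC\g\leq\cdots$ is zero on $\pi_*N$. Let $\hat H$ be the degree zero part of the union, and apply (\ref{bhs}).
\end{proof}

We do not know whether the finitely presented groups in part (3) satisfy the Farrell-Jones conjecture; the computation of their Nil-groups does not require it. The group $H$ in part (1) is only shown to be countable. For the problem of fibering manifolds over the circle, it would be interesting to know whether $NK_1(\mZ H,\alpha)$ can be finite and non-zero with $H$ finitely presented.

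\end{document}
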